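# A short proof of sparse recovery from subsampled random convolutions, with the optimal number of measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Mendelson, Rauhut and Ward on sparse recovery from randomly subsampled subgaussian convolutions. One argument covers their whole sparsity range $s\lesssim n/\log^4 n$. It also removes their extra logarithmic factors: $m\gtrsim s\log(en/s)$ measurements suffice throughout this range.

## 1. Introduction

Vectors in $\mathbb R^n$, $n\ge3$, are indexed by $\mathbb Z_n$, and $(v*x)_i=\sum_k v_kx_{i-k}$. Let $\xi$ have independent coordinates with mean $0$, variance $1$, and $\|\xi_i\|_{L_p}\le L\sqrt p$ for all $p\ge1$, where $L\ge1$. Independently of $\xi$, let $\Omega$ contain each index independently with probability $m/n$. The measurement matrix is
$$Bv=\big((v*\xi)_i\big)_{i\in\Omega}.$$
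We write $\sigma_s(x)_1$ for the $\ell_1$-distance from $x$ to the $s$-sparse vectors.

### Previous results

For a fixed set $\Omega$ of size $m$, Krahmer, Mendelson and Rauhut [KMR] proved the restricted isometry property when $m\gtrsim s\log^2s\log^2n$.

For random $\Omega$, Mendelson, Rauhut and Ward [MRW, Theorems 1.1 and 2.5] proved the $\ell_q$-robust null space property for $q\ge2$, and hence stable and robust recovery, when
$$s\lesssim \frac n{\log^4n},\qquad m\gtrsim s\log(en/s)\,\alpha_s^2\log(e\alpha_s),\qquad \alpha_s\asymp\max\Big\{1,\log\frac{s^2\log n}{n}\Big\}.$$
Their failure probability is $2\exp(-c\min\{s\log(en/s),n/s\})$. They left open whether the factors involving $\alpha_s$ can be removed.

There are several later results.

- Huang, Pang and Xu [HPX] combined [KMR] with the theorem of Haviv and Regev [HR]. They obtained restricted isometry for bounded generators when $s\lesssim n/\log^4n$ and $m\gtrsim s\log^2s\log n$.
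- Dirksen, Jung and Rauhut [DJR] proved an $\ell_1/\ell_2$ restricted isometry property for Gaussian generators and $s\lesssim\sqrt{n/\log n}$.
- Dirksen and Mendelson [DM] bounded the largest coordinates of $v*\xi$ uniformly over sparse $v$, with logarithmic losses.
- For subsampled Fourier and Hadamard matrices, Burstein, Iosevich and Krause [BIK] recently proved restricted isometry with $m\gtrsim s\log(2s)\log(2en/s)$.

None of these statements contains the theorem of [MRW]. To my knowledge, the original proof is the only proof of the full theorem.

### What is new

**Theorem 1.** *Let $0<\nu<1$. There are $c,C>0$ depending only on $L,\nu$, and $\tau$ depending only on $L$, such that the following holds. If*
$$1\le s\le cn/\log^4n\qquad\text{and}\qquad Cs\log(en/s)\le m\le n,$$
*then with probability at least $1-2\exp(-c\min\{m,n/s\})$,*
$$\|v\|_2\le\frac{\nu}{\sqrt s}\|v_{S^c}\|_1+\frac{\tau}{m^{1/q}}\|Bv\|_q\qquad\text{for all }v\in\mathbb R^n,\ |S|\le s,\ 1\le q\le\infty.\tag{1}$$
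*On this event, with $\nu=1/2$, whenever $\|y-Bx\|_q\le\eta$, every minimizer $x^\sharp$ of $\|z\|_1$ subject to $\|y-Bz\|_q\le\eta$ satisfies*
$$\|x-x^\sharp\|_2\le\frac{2\sigma_s(x)_1}{\sqrt s}+\frac{4\tau\eta}{m^{1/q}},\qquad \|x-x^\sharp\|_1\le6\sigma_s(x)_1+\frac{8\tau\sqrt s\,\eta}{m^{1/q}}.\tag{2}$$

This contains both theorems of [MRW], including their probability bound, and answers their question. The order $s\log(en/s)$ is necessary for stable recovery with any measurement matrix [FPRU].

The proof in [MRW] treats low and high sparsity separately. It uses a small-ball theorem for linear images, decoupling and chaining for chaos processes, entropy bounds of Carl and Sudakov, and the majorizing measures theorem. Our proof has no case distinction and uses only union bounds and the textbook facts in Section 2.

As in [MRW], we first show that $v*\xi$ has many large coordinates for every sparse unit vector $v$, and then sample. We split $v$ into layers according to the size of its Fourier coefficients, following Bourgain [B] and Haviv and Regev [HR]. The new step combines two observations.

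1. For a Gaussian generator, the layers give independent outputs. Adding them one at a time produces a version of the classical martingale $e^{t/2}\cos W_t$ of Brownian motion.
2. The function $1-\cos y$ equals $y^2/2$ minus a convex function of size $O(y^4)$. This lets us transfer a lower bound from Gaussian to subgaussian generators.

The sampling step follows ideas of Lecué and Mendelson [LM] and Oliveira [O].

## 2. Notation and standard tools

Unless stated otherwise, $c,C$ denote positive constants that depend only on $L$. The vector $g$ is standard Gaussian in $\mathbb R^n$; it satisfies the hypotheses on $\xi$. For $y\in\mathbb R^n$ and a scalar function $h$, write
$$\operatorname{av}h(y)=\frac1n\sum_ih(y_i).$$

Let $\hat v(j)=\sum_kv_ke^{-2\pi \mathrm ijk/n}$ and $\Gamma_vx=v*x$. The Fourier transform diagonalizes $\Gamma_v$, so $\|\Gamma_v\|_{\rm op}=\|\hat v\|_\infty$ and $\|\Gamma_v\|_{\rm HS}=\sqrt n\|v\|_2$. If $\hat v$ and $\hat w$ have disjoint supports, then
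$$v\perp w,\qquad \Gamma_v^{T}\Gamma_w=\Gamma_v\Gamma_w^{T}=0.\tag{3}$$
In that case $v*x\perp w*x$ for every $x$, and $v*g$ and $w*g$ are independent.

Besides the Hoeffding and Chernoff inequalities, we use four facts.

**(T1) Hanson–Wright inequality** [RV, Theorem 2.1]. For a fixed matrix $\Gamma$ and $p\ge1$,
$$\big\|\,\|\Gamma\xi\|_2-\|\Gamma\|_{\rm HS}\big\|_{L_p}\le C\sqrt p\,\|\Gamma\|_{\rm op}.$$

**(T2) Gaussian concentration** [BLM, Theorem 5.6]. For Lipschitz $h:\mathbb R^n\to\mathbb R$ and $p\ge1$,
$$\|h(g)-\mathbb Eh(g)\|_{L_p}\le C\sqrt p\,\operatorname{Lip}(h).$$

**(T3) Counting regions** [M, Section 6.1]. If $N\ge r$, then at most $N$ hyperplanes cut $\mathbb R^r$ into at most $\sum_{k\le r}\binom Nk\le(eN/r)^r$ open regions.

**(T4) Convex comparison.** There is $K=K(L)\ge1$ such that $\mathbb EF(\xi)\le\mathbb EF(Kg)$ for every convex $F:\mathbb R^n\to[0,\infty)$.

This is a form of the contraction principle, and we include the proof. Replacing one coordinate at a time reduces it to dimension one. A convex function on $\mathbb R$ is an affine function plus a nonnegative mixture of the functions $(\pm x-t)_+$, $t\ge0$. The affine part has the same mean on both sides. For the rest,
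$$\mathbb E(\pm\xi_i-t)_+\le Ce^{-ct^2},\qquad \mathbb E(\pm Kg_i-t)_+\ge K\,\mathbb P(g_i\ge1+t/K)\ge cKe^{-t^2/K^2}.$$
For large $K$, the second bound exceeds the first for all $t\ge0$.

**Maurey's random vector.** Suppose $0<\|v\|_1\le R$. Let $X$ equal $R\operatorname{sgn}(v_k)e_k$ with probability $|v_k|/R$ for each $k$, and $0$ otherwise. Let $z$ be the average of $N$ independent copies of $X$. Then $\mathbb Ez=v$ and $z$ is $N$-sparse. Moreover, $z$ lies in a set of at most $(2n+1)^N$ vectors that does not depend on $v$.

## 3. Splitting a sparse vector into layers

Let $V$ be the set of $r$-sparse unit vectors, where $1\le r\le n$. Fix $0<\varepsilon\le1/8$. Put $t_l=2^{-l}\sqrt r$, and let $J$ be the least integer with $t_J\le\varepsilon$.

**Lemma 2.** *To each $v\in V$ one can assign $u_1,\dots,u_J\in\mathbb R^n$, with sum $u$, such that:*

*(a) the $\hat u_l$ have disjoint supports, and $\|\hat u_l\|_\infty\le3t_l$;*

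*(b) $|\hat v-\hat u|\le\varepsilon|\hat u|+2\varepsilon$ pointwise;*

*(c) for each $l$, the tuple $(u_1,\dots,u_l)$ takes at most $\exp(C\varepsilon^{-2}4^l\log^2n)$ values as $v$ ranges over $V$.*

*Proof.* Take Maurey's vector $z$ with $R=\sqrt r$ and $N=N_l=\lceil4\varepsilon^{-2}4^l\log(8n)\rceil$. Since $|\hat X(j)|\le\sqrt r$, Hoeffding's inequality for the real and imaginary parts gives
$$\mathbb P\big(\|\hat z-\hat v\|_\infty>\varepsilon t_l\big)\le4n\exp\big(-N_l\varepsilon^2t_l^2/(4r)\big)\le\tfrac12.$$
Fix a realization $w_l$ of $z$ with $\|\hat w_l-\hat v\|_\infty\le\varepsilon t_l$. Define
$$S_l=\{j:|\hat w_l(j)|>t_l\}\setminus(S_1\cup\dots\cup S_{l-1}),\qquad\hat u_l=\hat w_l\mathbf 1_{S_l}.$$
The vector $u_l$ is real because $S_l=-S_l$.

For $0\le l\le J$, we have $|\hat v|\le(1+\varepsilon)t_l$ outside $S_1\cup\dots\cup S_l$. For $l=0$ this follows from $\|v\|_1\le\sqrt r$. Hence on $S_l$,
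$$|\hat u_l|\le(1+\varepsilon)t_{l-1}+\varepsilon t_l\le3t_l,$$
which proves (a).

On $S_l$ we have $|\hat v-\hat u|\le\varepsilon t_l\le\varepsilon|\hat u|$. Outside all the $S_l$ we have $\hat u=0$ and $|\hat v|\le2\varepsilon$. This proves (b).

Finally, $(u_1,\dots,u_l)$ is determined by $(w_1,\dots,w_l)$, which takes at most $(2n+1)^{N_1+\dots+N_l}$ values. This proves (c). ∎

By (b) and Parseval's identity,
$$\|(v-u)*x\|_2\le\varepsilon\|u*x\|_2+2\varepsilon\|x\|_2\qquad(x\in\mathbb R^n).\tag{4}$$
Likewise $\|v-u\|_2\le\varepsilon\|u\|_2+2\varepsilon$, which gives
$$\|u\|_2\le2,\qquad\|v-u\|_2\le4\varepsilon.\tag{5}$$

## 4. Two uniform averages

The $l$-th layer causes fluctuations proportional to $2^{-l}$, while a union bound over its possible values costs a factor proportional to $2^l$. These factors cancel in the following proof.

**Proposition 3.** *Let $r\le\varepsilon^6n/\log^4n$, $p=\varepsilon^6n/r$ and $0<\lambda\le1$. Then, with $C_1$ depending only on $L$,*
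$$\Big\|\sup_{v\in V}\big|\operatorname{av}(v*\xi)^2-1\big|\Big\|_{L_p}\le C_1\varepsilon,\tag{6}$$
$$\Big\|\sup_{v\in V}\big|\operatorname{av}\cos(\lambda\,v*g)-e^{-\lambda^2/2}\big|\Big\|_{L_p}\le C_1\varepsilon.\tag{7}$$

*Proof.* Note that $1\le p\le n$ and $J\le C\varepsilon^{-1}\log n$.

**The union bound.** Suppose that the random variables $Y_l=Y_l(v)$ depend on $v$ only through $(u_1,\dots,u_l)$, and that
$$\|Y_l\|_{L_q}\le Ct_l\sqrt{q/n}\qquad\text{for all }q\ge1.\tag{8}$$
By Lemma 2(c), there are at most $e^{q_l}$ such variables at level $l$, where $q_l=2p+C\varepsilon^{-2}4^l\log^2n$. Bounding the maximum of their $q_l$-th powers by the sum gives
$$\big\|\sup_v|Y_l|\big\|_{L_{q_l}}\le e\,Ct_l\sqrt{q_l/n}.$$
Summing over $l$,
$$\Big\|\sup_v\sum_{l=1}^J|Y_l|\Big\|_{L_{2p}}\le C\sqrt{\frac rn}\,\Big(\sqrt p+\varepsilon^{-1}J\log n\Big)\le C\varepsilon.\tag{9}$$

**Proof of (6).** Take $Y_l=n^{-1/2}\|u_l*\xi\|_2-\|u_l\|_2$. Then (8) follows from (T1) and Lemma 2(a).

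By (3), the $u_l$ are orthogonal, and so are the $u_l*\xi$. The triangle inequality in $\mathbb R^J$ therefore gives
$$D:=\sup_v\big|n^{-1/2}\|u*\xi\|_2-\|u\|_2\big|\le\sup_v\sum_l|Y_l|.$$
By (4) and (5),
$$\Delta(\xi):=\sup_vn^{-1/2}\|(v-u)*\xi\|_2\le\varepsilon\big(2+D+2n^{-1/2}\|\xi\|_2\big).$$
By (9), and (T1) with $\Gamma=I$, both $D$ and $\Delta(\xi)$ have $L_{2p}$-norm at most $C\varepsilon$. The same is then true of
$$Z:=\sup_v\big|n^{-1/2}\|v*\xi\|_2-1\big|\le D+\Delta(\xi)+4\varepsilon.$$
The supremum in (6) is at most $2Z+Z^2$, so (6) follows.

**Proof of (7).** Write $u_{\le l}=u_1+\dots+u_l$, and put
$$M_l=e^{\lambda^2\|u_{\le l}\|_2^2/2}\,\operatorname{av}\cos(\lambda\,u_{\le l}*g),\qquad M_0=1.$$
By (3), $u_l*g$ is independent of $u_{\le l-1}*g$. Conditionally on $u_{\le l-1}*g=f$, the variable $M_l$ therefore has the law of $h(g)$, where
$$h(x)=e^{\lambda^2\|u_{\le l}\|_2^2/2}\,\operatorname{av}\cos(\lambda f+\lambda\,u_l*x).$$
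Each coordinate of $u_l*g$ is $N(0,\|u_l\|_2^2)$, so
$$\mathbb E\cos\big(\lambda f_i+\lambda(u_l*g)_i\big)=e^{-\lambda^2\|u_l\|_2^2/2}\cos(\lambda f_i).$$
Since the $u_l$ are orthogonal, the conditional mean of $M_l$ is exactly $M_{l-1}$.

By (5) and Lemma 2(a), $\operatorname{Lip}(h)\le3e^2t_l/\sqrt n$. Applying (T2) conditionally shows that $Y_l=M_l-M_{l-1}$ satisfies (8). Also,
$$\big|\operatorname{av}\cos(\lambda\,u*g)-e^{-\lambda^2\|u\|_2^2/2}\big|\le|M_J-1|\le\sum_l|Y_l|.$$
Replacing $u$ by $v$ changes the average by at most $\Delta(g)$ and the exponential by at most $4\varepsilon$. Now (9) and the bound on $\Delta$ give (7). ∎

## 5. Every sparse vector produces many large coordinates

For $v\in\mathbb R^n$, let $I_v=\{i:|(v*\xi)_i|\ge1/2\}$.

**Proposition 4.** *There are $a,\kappa>0$ depending only on $L$ such that, if $r\le\kappa n/\log^4n$, then with probability at least $1-2e^{-\kappa n/r}$,*
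$$|I_v|\ge an\qquad\text{for all }v\in V.$$

*Proof.* With $K$ from (T4), set
$$\theta=\frac1{3K^2},\qquad\lambda=K\theta,\qquad\text{so that}\qquad\lambda^4=\frac{\theta^2}9.$$
Fix $\varepsilon\in(0,1/8]$ with $C_1\varepsilon\le\lambda^4/12$. Let $\kappa=\varepsilon^6$ and $p=\kappa n/r$.

The function $\varphi(y)=y^2/2-1+\cos y$ is nonnegative, and it is convex because $\varphi''(y)=1-\cos y\ge0$. Hence
$$F(x)=\sup_{v\in V}\operatorname{av}\varphi(v*x)$$
is nonnegative and convex. Apply (T4) to $x\mapsto F(\theta x)^p$, and then apply (6) and (7) to $g$:
$$\|F(\theta\xi)\|_{L_p}\le\|F(\lambda g)\|_{L_p}\le\frac{\lambda^2}2-1+e^{-\lambda^2/2}+2C_1\varepsilon\le\frac{\lambda^4}8+2C_1\varepsilon.\tag{10}$$
The right side is at most $\lambda^4/e$, and $eC_1\varepsilon\le1/4$.

Now apply Markov's inequality to (10) and to (6). With probability at least $1-2e^{-p}$, we have $F(\theta\xi)\le\lambda^4$ and $\operatorname{av}(v*\xi)^2\ge3/4$ for all $v\in V$. On this event,
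$$\operatorname{av}\big(1-\cos(\theta\,v*\xi)\big)=\frac{\theta^2}2\operatorname{av}(v*\xi)^2-\operatorname{av}\varphi(\theta\,v*\xi)\ge\frac{3\theta^2}8-\frac{\theta^2}9\ge\frac{\theta^2}4.\tag{11}$$
Since $1-\cos y\le\min\{y^2/2,2\}$, the left side is at most $\theta^2/8+2|I_v|/n$. The claim follows with $a=\theta^2/16$. ∎

## 6. Proof of Theorem 1

Let $r\le\kappa n/\log^4n$ and $m\ge48a^{-1}r\log(en/r)$. We will take $r$ to be a constant multiple of $s$.

**Step 1: sparse vectors.** Fix $\xi$ in the event of Proposition 4. We count the sets $I_v$ with $v$ $r$-sparse.

In each $r$-dimensional coordinate subspace, the equations $(w*\xi)_i=\pm1/2$ define at most $2n$ hyperplanes. For $v$ in this subspace and $\gamma>1$ close enough to $1$, the point $\gamma v$ avoids these hyperplanes, and its region determines $I_v$. By (T3), the number of distinct sets $I_v$ is at most
$$\binom nr(2en/r)^r\le(en/r)^{3r}\le e^{am/16}.$$

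For $v\in V$, Chernoff's inequality gives $\mathbb P(|\Omega\cap I_v|<am/2)\le e^{-am/8}$. So, outside an event of probability $e^{-am/16}$,
$$\|Bz\|_1\ge\frac{am}4\|z\|_2\qquad\text{for all $r$-sparse }z.\tag{12}$$

**Step 2: columns.** Choose $b=b(L)$ with $\mathbb Ee^{\xi_i^2/b^2}\le2$ for all $i$. Since $\|Be_k\|_2^2=\sum_{i\in\Omega}\xi_{i-k}^2$, averaging over both $\xi$ and $\Omega$ gives
$$\mathbb E\exp(\|Be_k\|_2^2/b^2)\le(1+m/n)^n\le e^m.$$
Also $n\le e^m$. By the Markov and Chernoff inequalities, outside an event of probability $e^{-m}+e^{-m/3}$,
$$\max_k\|Be_k\|_2^2\le3b^2m,\qquad|\Omega|\le2m.\tag{13}$$

The total failure probability is at most $5e^{-c\min\{m,n/r\}}$. This has the form stated in the theorem, since $\min\{1,5e^{-x}\}\le2e^{-x/3}$. From now on, fix $B$ satisfying (12) and (13).

**Step 3: all vectors.** For $v\ne0$, take Maurey's vector $z$ with $R=\|v\|_1$ and $N=r$. Then
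$$\mathbb E\|B(z-v)\|_2^2\le\frac1r\,\mathbb E\|BX\|_2^2\le\frac{3b^2m}r\|v\|_1^2.$$
By Jensen's inequality, (12) and Cauchy–Schwarz,
$$\frac{am}4\|v\|_2\le\frac{am}4\,\mathbb E\|z\|_2\le\mathbb E\|Bz\|_1\le\|Bv\|_1+\sqrt6\,bm\,\frac{\|v\|_1}{\sqrt r}.$$
Thus, for some $C_2=C_2(L)$,
$$\|v\|_2\le C_2\Big(\frac{\|Bv\|_1}m+\frac{\|v\|_1}{\sqrt r}\Big)\qquad\text{for all }v\in\mathbb R^n.\tag{14}$$

Take $r=\lceil(2C_2/\nu)^2\rceil s$. The hypotheses of Theorem 1, with suitable $c$ and $C$, imply our assumptions on $r$ and $m$. Insert
$$\|v\|_1\le\sqrt s\|v\|_2+\|v_{S^c}\|_1,\qquad\|Bv\|_1\le(2m)^{1-1/q}\|Bv\|_q$$
into (14). The resulting multiple of $\|v\|_2$ on the right is at most $\frac12\|v\|_2$. Absorbing it gives (1) with $\tau=4C_2$.

**Step 4: recovery.** This last deduction is standard. Let $v=x^\sharp-x$, and let $S$ index $s$ entries of $x$ of largest absolute value. Then $\|Bv\|_q\le2\eta$. The inequality $\|x^\sharp\|_1\le\|x\|_1$ gives
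$$\|v_{S^c}\|_1\le\|v_S\|_1+2\sigma_s(x)_1\le\sqrt s\|v\|_2+2\sigma_s(x)_1.$$
Substituting into (1) with $\nu=1/2$ gives the first bound in (2). The second follows from $\|v\|_1\le2\sqrt s\|v\|_2+2\sigma_s(x)_1$. ∎

## 7. Two complements

Neither is needed for Theorem 1.

**The constant $\tau$.** As in the proof in [MRW], our $\tau$ is a sufficiently large constant depending on $L$. It cannot be arbitrarily small: taking $v=e_0$ and $q=2$ rules out $\tau<1$, since $\|Be_0\|_2^2/m$ concentrates at $1$. For $q\ge2$, any prescribed $\tau>1$ is admissible if $c$ and $C$ may also depend on $\tau$.

To see this, fix a small $\zeta>0$ and run Section 5 with $\theta=\sqrt\zeta/(3K^2)$. Then $\lambda^4=\zeta\theta^2/9$ and $eC_1\varepsilon\le\zeta/4$, so the identity in (11) gives
$$\operatorname{av}\min\{(v*\xi)^2,4/\theta^2\}\ge1-\zeta\qquad(v\in V).$$
By rescaling $v$, every level set $I=\{i:(v*\xi)_i^2\ge t\}$ with $t>0$ is among the sets counted in Step 1. With adjusted constants, Chernoff's inequality gives $|\Omega\cap I|\ge m|I|/n-\zeta\theta^2m/4$ for all of them, and also $|\Omega|\le(1+\zeta)m$.

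Integrating over $0<t<4/\theta^2$ yields $\|Bv\|_2^2\ge(1-2\zeta)m$ on $V$. Step 3 with the $\ell_2$-norm then gives, for all $v$ and all $q\ge2$,
$$\sqrt{1-2\zeta}\,\|v\|_2\le\sqrt{1+\zeta}\;m^{-1/q}\|Bv\|_q+b\sqrt{3/r}\,\|v\|_1.$$
Now take $\zeta$ small and $r/s$ large.

**Hadamard-type matrices.** It is remarked in [MRW] that their analysis also applies when $v*x$ is replaced by $\Gamma_vx$, with
$$\Gamma_v=U\operatorname{diag}(\hat v)\,O,\qquad\hat v=\sqrt n\,Wv.$$
Here $U,W,O$ are orthogonal matrices with entries bounded by $\beta/\sqrt n$. Our proof applies too, with constants depending also on $\beta$. The norm formulas in Section 2 and the relations (3) still hold, and three changes are needed.

1. Take $t_l=2^{-l}\beta\sqrt r$ in Lemma 2.

2. The coordinates of $\Gamma_{u_{\le l}}g$ now have variances $\rho_{l,i}\le4\beta^2$, whose average is $\|u_{\le l}\|_2^2$. In $M_l$, weight coordinate $i$ by $e^{\lambda^2\rho_{l,i}/2}$. The increments satisfy (8) as before, and
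$$e^{2\beta^2\lambda^2}\operatorname{av}\big(1-\cos(\lambda\Gamma_ug)\big)\ge\frac1n\sum_ie^{\lambda^2\rho_{J,i}/2}-M_J\ge\frac{\lambda^2}2\|u\|_2^2-|M_J-1|.$$
This gives the final bound in (10) with $\beta^2\lambda^4$ in place of $\lambda^4/8$. With $\theta=1/(6\beta K^2)$, Markov's inequality gives $F(\theta\xi)\le4\beta^2\lambda^4=\theta^2/9$, so (11) is unchanged.

3. For the column bound in (13), apply (T1) with $p=2m$ to the rows of $\Gamma_{e_k}$ indexed by $\Omega$. This submatrix has operator norm at most $\beta$ and Hilbert–Schmidt norm at most $\beta\sqrt{|\Omega|}$.
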